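\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\conv}{\operatorname{conv}}

\begin{document}

\title[Norms of structured Gaussian matrices]{Norms of structured Gaussian matrices:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_A=(a_{ij}g_{ij})$ be an $M\times N$ matrix with independent centered Gaussian entries, $MN\ge2$, and let $1\le p,q\le\infty$.
Adamczak, Prochno, Strzelecka, and Strzelecki bounded the expectation of the largest $\ell_p\to\ell_q$ norm of an $m\times n$ submatrix of $G_A$ by two norms $D_1$, $D_2$ of the variance profile, multiplied by several logarithms.
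We give a short proof of the stronger bound $7\sqrt{\ln M}\,D_1+7\sqrt{\ln N}\,D_2$.
We round the test vectors to a grid and apply Slepian's lemma once, to a process which has a separate Gaussian variable for each possible value of each coordinate.
\end{abstract}

\maketitle

\section{Introduction and main results}

A basic question of non-asymptotic random matrix theory is how the norm of a matrix with independent entries depends on the variances of those entries. For the spectral norm one can compute traces of powers. For operators between other $\ell_p$ spaces this tool is missing, and the norm has to be treated as the supremum of a random process.

Throughout, $A=(a_{ij})_{i\le M,j\le N}$ is a real matrix, the $g_{ij}$ are independent standard Gaussian variables, $G_A=(a_{ij}g_{ij})$, and $A\circ A=(a_{ij}^2)$. We fix integers $1\le m\le M$, $1\le n\le N$ and exponents $1\le p,q\le\infty$, with H\"older conjugates $p^*,q^*$. For $0<s\le\infty$ we write $\ell_s^J$ for $\RR^J$ with the (quasi-)norm $\|\cdot\|_s$, and $B_s^J$ for its unit ball. Vectors in $\RR^J$ are extended by zeros when needed. We are interested in
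\begin{equation}\label{eq:Z}
Z\coloneqq\max_{I,J}\|G_A\colon\ell_p^J\to\ell_q^I\|
=\max_{I,J}\sup_{x\in B_p^J}\sup_{y\in B_{q^*}^I}\sum_{i\in I}\sum_{j\in J}y_ia_{ij}g_{ij}x_j ,
\end{equation}
where $\max_{I,J}$ always runs over $I\subset\{1,\dots,M\}$ and $J\subset\{1,\dots,N\}$ with $|I|=m$ and $|J|=n$. The aim is to bound $\EE Z$ in terms of
\begin{align*}
D_1&\coloneqq\max_{I,J}\|A\circ A\colon\ell_{p/2}^J\to\ell_{q/2}^I\|^{1/2},\\
D_2&\coloneqq\max_{I,J}\|(A\circ A)^T\colon\ell_{q^*/2}^I\to\ell_{p^*/2}^J\|^{1/2}.
\end{align*}
For $m=M$ and $n=N$, the variable $Z$ is the norm of the whole matrix.

\subsection{History of the problem and known results}

When all $a_{ij}$ are equal, the order of the expected norm of $G_A$ is given by Chevet's inequality \cite{Chevet}, which is proved by Gaussian comparison. For general $A$ and $p=q=2$, the noncommutative Khintchine inequality gives this order up to the square root of a logarithm (see \cite{vHsurvey}). Lata{\l}a, van Handel, and Youssef \cite{LvHY} determined it exactly, following \cite{BvH,vH}. Gu\'edon, Hinrichs, Litvak, and Prochno \cite{GHLP} treated the range $p\le2\le q$ with a logarithmic loss.

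All exponents, and submatrices of all sizes, are covered by the main theorem of Adamczak, Prochno, Strzelecka, and Strzelecki \cite[Theorem~1.3]{APSS}:
\begin{equation}\label{eq:APSS}
\begin{split}
\EE Z\le\ln(en)^{1/p^*}\ln(em)^{1/q}\Bigl[&\bigl(2.4\sqrt{\ln(mn)}+8\sqrt{\ln M}+\sqrt{2/\pi}\bigr)D_1\\
&+\bigl(8\sqrt{\ln N}+2\sqrt{2/\pi}\bigr)D_2\Bigr].
\end{split}
\end{equation}
Their proof has four stages. The unit balls are replaced by polytopes spanned by vectors whose non-zero coordinates have equal moduli, which costs the factor in front of the bracket. The signs of these coordinates are removed by two rounds of symmetrization and contraction. Slepian's lemma is applied to the remaining process, indexed by pairs of sets of prescribed sizes. Finally, Gaussian concentration and a union bound allow the sizes to vary.

The two-sided estimate for the whole matrix conjectured in \cite{APSS} has since been proved by Lata{\l}a and Strzelecka \cite{LS} for $p\le2\le q$, and by Pellegrino and Teixeira \cite{PT} in the remaining cases. These theorems have no logarithmic loss, but their proofs are much longer. They concern the case $m=M$, $n=N$ and have constants depending on $p$ and $q$, so they do not contain \eqref{eq:APSS}. For the whole matrix and $p\le2\le q$, a candidate proof of a sharp bound with absolute constants, based on generic chaining, is given in \cite{BMM}.

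\subsection{Main results}

We prove the following estimate.

\begin{theorem}\label{thm:main}
If $MN\ge2$, then for all $m\le M$, $n\le N$, and $1\le p,q\le\infty$,
\[
\EE\max_{I,J}\|G_A\colon\ell_p^J\to\ell_q^I\|\le7\sqrt{\ln M}\,D_1+7\sqrt{\ln N}\,D_2 .
\]
\end{theorem}

\begin{corollary}[The main theorem of \cite{APSS}]\label{cor:APSS}
Inequality \eqref{eq:APSS} holds for all $1\le m\le M$, $1\le n\le N$, and $1\le p,q\le\infty$. It remains true when the factor $\ln(en)^{1/p^*}\ln(em)^{1/q}$ and the term $2.4\sqrt{\ln(mn)}$ are deleted.
\end{corollary}

Here is the idea of the proof. The sum in \eqref{eq:Z} equals $\sum_{i,j}g_{ij}u_{ij}$ with $u_{ij}=y_ia_{ij}x_j$. The Euclidean norms of the rows and columns of $(u_{ij})$ are
\begin{equation}\label{eq:rc}
r_i(x,y)\coloneqq|y_i|\Bigl(\sum_{j=1}^Na_{ij}^2x_j^2\Bigr)^{1/2},\qquad
c_j(x,y)\coloneqq|x_j|\Bigl(\sum_{i=1}^Ma_{ij}^2y_i^2\Bigr)^{1/2}.
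\end{equation}
We compare this sum with
\[
\sum_ir_i(x,y)\,\xi_{i,y_i}+\sum_jc_j(x,y)\,\eta_{j,x_j},
\]
where the standard Gaussian variables $\xi_{i,w}$ and $\eta_{j,v}$ are independent for different indices \emph{and for different values} $w$, $v$. The entry $u_{ij}$ can change only if $y_i$ or $x_j$ changes. Such a change brings in a fresh Gaussian variable, whose coefficient is large enough to pay for the whole row or column. So the hypothesis of Slepian's lemma is immediate. The price is a maximum over more Gaussian variables. After rounding to a grid there are only $O(mM+nN)$ of them, and this affects only the numerical constant.

The form of the comparison process comes from earlier work. With one Gaussian variable per coordinate, it was used for the spectral norm by van Handel \cite{vH}, whose comparison needs a correction term when $A\circ A$ is not positive semidefinite. The closest argument is the proof of \cite[Proposition~3.1]{APSS}, which uses it for vectors with coordinates in $\{0,1\}$. What we add is the indexing by values. It handles signs, magnitudes, and supports together, so the polytopes, symmetrization, contraction, and concentration are no longer needed. Rounding to a grid is a standard device; see, e.g., \cite{FO}.

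\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains two deterministic observations and the two classical Gaussian facts that we use. The comparison and the proofs of the main results are in Section~\ref{sec:proofs}. Section~\ref{sec:remarks} discusses sharpness and extensions.

\section{Preliminaries}\label{sec:prelim}

\subsection{General facts}

Let $V_n\coloneqq\{k/(7n):k\in\ZZ,\ |k|\le7n\}$, so that $|V_n|\le15n$, and put
\[
S_p(n,N)\coloneqq\bigl\{x\in(V_n)^N:\ x\text{ has at most $n$ non-zero coordinates},\ \|x\|_p\le8/7\bigr\}.
\]

\begin{lemma}\label{lem:grid}
If $J\subset\{1,\dots,N\}$ and $|J|=n$, then $B_p^J\subset\conv S_p(n,N)$.
\end{lemma}

\begin{proof}
A point $x\in B_p^J\subset[-1,1]^J$ lies in a cube of side $1/(7n)$ with vertices in $(V_n)^J$, and is a convex combination of these vertices. Each vertex $x'$ satisfies $\|x'\|_p\le\|x\|_p+\|x'-x\|_1\le1+1/7$.
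\end{proof}

\begin{lemma}\label{lem:holder}
If $x\in\RR^N$ has at most $n$, and $y\in\RR^M$ at most $m$, non-zero coordinates, then
\[
\sum_{i=1}^Mr_i(x,y)\le D_1\|x\|_p\|y\|_{q^*},\qquad
\sum_{j=1}^Nc_j(x,y)\le D_2\|x\|_p\|y\|_{q^*}.
\]
\end{lemma}

\begin{proof}
Choose sets $J$ and $I$ of sizes $n$ and $m$ containing the supports of $x$ and $y$. By H\"older's inequality and the definition of $D_1$,
\[
\sum_{i=1}^Mr_i(x,y)\le\|y\|_{q^*}\Bigl\|\Bigl(\sum_{j\in J}a_{ij}^2x_j^2\Bigr)_{i\in I}\Bigr\|_{q/2}^{1/2}
\le\|y\|_{q^*}D_1\bigl\|(x_j^2)_{j\in J}\bigr\|_{p/2}^{1/2},
\]
and the last factor equals $\|x\|_p$. For the second inequality, exchange $(A,x,p)$ with $(A^T,y,q^*)$.
\end{proof}

\subsection{Gaussian random variables}

We use Slepian's lemma in the form due to Sudakov and Fernique; see \cite[Theorem~13.3]{BLM}. It is the only result that we quote without proof in the argument.

\begin{lemma}[Slepian's lemma]\label{lem:slepian}
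Let $(X_t)_{t\in T}$ and $(Y_t)_{t\in T}$ be centered Gaussian processes on a finite set $T$. If $\EE(X_t-X_{t'})^2\le\EE(Y_t-Y_{t'})^2$ for all $t,t'\in T$, then $\EE\max_tX_t\le\EE\max_tY_t$.
\end{lemma}

\begin{lemma}\label{lem:max}
Standard Gaussian variables $\gamma_1,\dots,\gamma_k$ satisfy $\EE\max_i|\gamma_i|\le\sqrt{2\ln(2k)}$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\exp(\lambda\EE\max_i|\gamma_i|)\le\sum_i\EE(e^{\lambda\gamma_i}+e^{-\lambda\gamma_i})=2ke^{\lambda^2/2}$. Take $\lambda=\sqrt{2\ln(2k)}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{A comparison for vectors with finitely many values}

The exponents $p$ and $q$ play no role in the key step.

\begin{proposition}\label{prop:key}
Let $V,W\subset\RR$ be finite and let $\emptyset\ne T\subset V^N\times W^M$. Then
\begin{align*}
\EE\max_{(x,y)\in T}\sum_{i,j}y_ia_{ij}g_{ij}x_j
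&\le2\sqrt{\ln(2|W|M)}\,\max_{t\in T}\sum_{i=1}^Mr_i(t)\\
&\qquad+2\sqrt{\ln(2|V|N)}\,\max_{t\in T}\sum_{j=1}^Nc_j(t).
\end{align*}
\end{proposition}

\begin{proof}
Let $\xi_{i,w}$ ($i\le M$, $w\in W$) and $\eta_{j,v}$ ($j\le N$, $v\in V$) be independent standard Gaussian variables. For $t=(x,y)\in T$ put
\[
X_t\coloneqq\sum_{i,j}y_ia_{ij}g_{ij}x_j,\qquad
Y_t\coloneqq\sum_ir_i(t)\,\xi_{i,y_i}+\sum_jc_j(t)\,\eta_{j,x_j}.
\]
Fix $t=(x,y)$ and $t'=(x',y')$ in $T$, and write $u_{ij}=y_ia_{ij}x_j$, $u'_{ij}=y'_ia_{ij}x'_j$. The difference $Y_t-Y_{t'}$ is a sum of $M+N$ independent centered terms, one for each row and one for each column. If $y_i\ne y_i'$, then $\xi_{i,y_i}$ and $\xi_{i,y'_i}$ are independent, so the term of the $i$th row has variance
\[
r_i(t)^2+r_i(t')^2=\sum_j\bigl(u_{ij}^2+(u'_{ij})^2\bigr)\ge\frac12\sum_j(u_{ij}-u'_{ij})^2.
\]
Likewise, if $x_j\ne x'_j$, the term of the $j$th column has variance at least $\frac12\sum_i(u_{ij}-u'_{ij})^2$. Every position $(i,j)$ with $u_{ij}\ne u'_{ij}$ lies in such a row or in such a column. Therefore
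\[
2\,\EE(Y_t-Y_{t'})^2\ge\sum_{i,j}(u_{ij}-u'_{ij})^2=\EE(X_t-X_{t'})^2,
\]
and Lemma~\ref{lem:slepian} gives $\EE\max_tX_t\le\sqrt2\,\EE\max_tY_t$. Since
\[
Y_t\le\max_{i,w}|\xi_{i,w}|\sum_ir_i(t)+\max_{j,v}|\eta_{j,v}|\sum_jc_j(t),
\]
the assertion follows from Lemma~\ref{lem:max}.
\end{proof}

\subsection{The bound for submatrices}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $M,N\ge2$, and let $T=S_p(n,N)\times S_{q^*}(m,M)$. By Lemma~\ref{lem:grid} and bilinearity,
\[
Z\le\max_{(x,y)\in T}\sum_{i,j}y_ia_{ij}g_{ij}x_j .
\]
Proposition~\ref{prop:key} with $V=V_n$ and $W=V_m$, followed by Lemma~\ref{lem:holder}, yields
\[
\EE Z\le2\Bigl(\frac87\Bigr)^2\Bigl(\sqrt{\ln(30mM)}\,D_1+\sqrt{\ln(30nN)}\,D_2\Bigr).
\]
It remains to note that $30mM\le M^7$, $30nN\le N^7$, and $2(8/7)^2\sqrt7<7$.

If $N=1$ and $M\ge2$, then $Z=\max_I\|(a_{i1}g_{i1})_{i\in I}\|_q\le D_1\max_i|g_{i1}|$, so $\EE Z\le2\sqrt{\ln M}\,D_1$ by Lemma~\ref{lem:max}. In the same way, $\EE Z\le2\sqrt{\ln N}\,D_2$ if $M=1$ and $N\ge2$.
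\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:APSS}]
The deleted factor is at least $1$ and the deleted term is non-negative, so it suffices to prove the second assertion. For $MN\ge2$ it follows from Theorem~\ref{thm:main}. For $M=N=1$ we have $\EE Z=\sqrt{2/\pi}\,|a_{11}|=\sqrt{2/\pi}\,D_1$.
\end{proof}

\section{Lower bounds and further discussion}\label{sec:remarks}

\begin{remark}[Sharpness]
One always has $\EE Z\ge c(D_1+D_2)$ with an absolute constant $c>0$, by \cite[Proposition~5.1 and Corollary~5.2]{APSS} applied to each submatrix. The remaining square root of a logarithm cannot be avoided in a bound expressed through $D_1$ and $D_2$ alone. Indeed, let $M=N\ge2$, let $A$ be the identity matrix, and suppose that $p\le q$ or $m=n=1$. Then $D_1=D_2=1$, while $Z=\max_i|g_{ii}|$ has expectation of order $\sqrt{\ln N}$. For a particular $A$ the bound need not be of the right order, and we do not recover the two-sided estimates of \cite{LvHY,LS,PT}.
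\end{remark}

\begin{remark}[Other norms]
Lemma~\ref{lem:grid} uses only the inequalities $\|\cdot\|_\infty\le\|\cdot\|_p\le\|\cdot\|_1$. Hence, if $M,N\ge2$ and $K\subset\RR^N$, $L\subset\RR^M$ are the unit balls of any two norms lying between $\|\cdot\|_\infty$ and $\|\cdot\|_1$, the same proof (with the homogeneity of $r_i$ and $c_j$ in place of Lemma~\ref{lem:holder}) gives
\[
\EE\sup_{x\in K,\,y\in L}\sum_{i,j}y_ia_{ij}g_{ij}x_j
\le7\sqrt{\ln M}\,\sup_{K\times L}\sum_ir_i+7\sqrt{\ln N}\,\sup_{K\times L}\sum_jc_j .
\]
\end{remark}

\begin{remark}[Other distributions]
In \cite[Section~3.2]{APSS}, the estimates for independent mean-zero bounded or $\psi_r$ entries are deduced from \eqref{eq:APSS} using only its statement. With Corollary~\ref{cor:APSS} as the input, those deductions give the same estimates without the factor $\ln(en)^{1/p^*}\ln(em)^{1/q}$.
\end{remark}

\end{document}
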